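\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title[A renewal argument for the mixture BGK model]{A renewal argument for the mixture BGK model\\ near a global Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae, Klingenberg, Pirner and Yun on global classical solutions, exponential decay and $L^2$ stability for a two-component BGK model near equilibrium. For the linearized model, the size of the macroscopic fields obeys a scalar renewal inequality, and the Riemann--Lebesgue lemma shows that its kernel has mass less than one. The nonlinear solution then comes from one contraction on the whole time axis. No local existence theory, macroscopic coercivity estimate, Lyapunov functional or spectral analysis of the generator is needed. The decay rate is proportional to the smaller of the momentum and energy interchange rates, also in norms with velocity derivatives.
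\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the BGK model for a mixture of two gases due to Klingenberg, Pirner and Puppo \cite{KPP}:
\begin{equation}\label{BGK}
\partial_tF_k+v\cdot\nabla_xF_k=\sum_{l=1,2}n_l(\M_{kl}-F_k),\qquad F_k|_{t=0}=F_{k0},\qquad k=1,2.
\end{equation}
Here $(x,v)\in\T^3\times\R^3$, and the molecular masses are $m_1\ge m_2$. The fields $n_k,U_k,T_k$ and the Maxwellians are given by
\begin{gather*}
(n_k,\,n_kU_k,\,3n_kT_k)=\int_{\R^3}\big(1,\,v,\,m_k|v-U_k|^2\big)F_k\,dv,\\
\M_{kl}=n_k\Big(\frac{m_k}{2\pi T_{kl}}\Big)^{3/2}\exp\Big(-\frac{m_k|v-U_{kl}|^2}{2T_{kl}}\Big),
\end{gather*}
where $U_{kk}=U_k$, $T_{kk}=T_k$ and, with $W=U_2-U_1$,
\begin{align*}
U_{12}&=U_1+(1-\delta)W,\qquad U_{21}=U_2-\tfrac{m_1}{m_2}(1-\delta)W,\\
T_{12}&=\omega T_1+(1-\omega)T_2+\gamma|W|^2,\\
T_{21}&=(1-\omega)T_1+\omega T_2+(\gamma_*-\gamma)|W|^2,\qquad
\gamma_*=\tfrac{m_1}{3}(1-\delta)\big(1+\delta-\tfrac{m_1}{m_2}(1-\delta)\big).
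\end{align*}
The admissible parameters are
\begin{equation}\label{range}
\frac{m_1-m_2}{m_1+m_2}\le\delta<1,\qquad 0\le\omega<1,\qquad 0\le\gamma\le\gamma_*.
\end{equation}
The model is designed to conserve the two particle numbers, the total momentum and the total energy:
\begin{equation}\label{cons}
\iint F_1,\qquad\iint F_2,\qquad\iint v\,(m_1F_1+m_2F_2),\qquad\iint|v|^2(m_1F_1+m_2F_2).
\end{equation}

Fix $n_{10},n_{20}>0$. We look for solutions of the form
\[
F_k=\mu_k+\sqrt{\mu_k}f_k,\qquad \mu_k=n_{k0}\Big(\frac{m_k}{2\pi}\Big)^{3/2}e^{-m_k|v|^2/2},
\]
and use the following notation.
\begin{itemize}
\item $f=(f_1,f_2)$, and $f_0$ is its initial value. The spaces $L^2_v$ and $L^2=L^2_{x,v}$ consist of such pairs, with inner products summed over the two species.
\item $\nu=n_{10}+n_{20}$ and $\kappa=\min\{1-\delta,1-\omega\}\in(0,1]$.
\item $\partial^\alpha_\beta=\partial_t^{\alpha_0}\partial_{x_1}^{\alpha_1}\partial_{x_2}^{\alpha_2}\partial_{x_3}^{\alpha_3}\partial_v^\beta$. For fixed integers $N\ge3$ and $0\le N_2\le N$, the energy is
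\[
\E(t)=\sum_{|\alpha|+|\beta|\le N,\ |\beta|\le N_2}\|\partial^\alpha_\beta f(t)\|_{L^2}^2 .
\]
The time derivatives in $\E(0)$ are computed recursively from the equation.
\item $\|f(t)\|_{X_j}^2$ is the part of this sum with $\alpha_0\le j$. Thus $X_0$ is a Hilbert space of functions of $(x,v)$, and $\|f(t)\|_{X_N}^2=\E(t)$. We call $f$ \emph{continuous in $X_j$} if each derivative in this norm is a continuous function of $t$ with values in $L^2$. For scalar functions of $(x,t)$, we take $\beta=0$ and use $L^2_x$.
\item Constants depend only on $N$, $m_k$, $n_{k0}$ and the period of the torus. They never depend on $\delta,\omega,\gamma$.
\end{itemize}
By a \emph{solution} we mean a distributional solution, with positive densities and temperatures, for which $f$ is continuous in $(x,t)$ with values in $L^2_v$. It is \emph{classical} if $F_k$ is $C^1$ in $(x,t)$ for almost every $v$.

\begin{theorem}\label{main}
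Let $N\ge3$ and $0\le N_2\le N$. There are $\epsilon_0,\eta,C>0$ with the following property. Suppose that $F_{k0}\ge0$, that the quantities \eqref{cons} are the same for $(F_{10},F_{20})$ as for $(\mu_1,\mu_2)$, and that $\E(0)\le\epsilon_0\kappa^2$. Then \eqref{BGK} has a unique global solution. It is classical, and:
\begin{itemize}
\item $F_1\ge0$ and $F_2\ge0$.
\item The quantities \eqref{cons} are constant in time.
\item The energy satisfies
\[
\E(t)\le Ce^{-\eta\min\{1-\delta,\,1-\omega\}t}\,\E(0).
\]
\item If $\bar f$ is the solution for another datum $\bar f_0$ satisfying these hypotheses, then
\[
\|f(t)-\bar f(t)\|_{L^2}\le Ce^{-\eta\kappa t/2}\|f_0-\bar f_0\|_{L^2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains the main theorem of Bae, Klingenberg, Pirner and Yun \cite[Theorem 1.1]{BKPY}. There, the momentum and energy of each species are prescribed separately, the rate $\eta\kappa$ is obtained only for $N_2=0$, and the stability estimate is stated without decay.
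\end{remark}

\begin{remark}
In \cite{BKPY} the range of summation in the energy is written as $|\alpha|\le N_1$, $|\beta|\le N_2$, $N_1+N_2=N$. The sums estimated in Section 6 of that paper are the ones above, and summing over all splittings of $N$ corresponds to our case $N_2=N$. The range cannot be read as a single rectangle with $N_2\ge1$, because that regularity does not propagate. Indeed, for a smooth radial cutoff $\chi$, the pair $f_1=e^{-\nu t}\varphi(x_1-tv_1)v_2v_3\chi(v)$, $f_2=0$ leaves all macroscopic fields at equilibrium, so it gives an exact solution. If $\varphi$ is small, continuous and in $H^{N_1}\setminus H^{N_1+1}$, the sum over the rectangle is small at $t=0$ and infinite for $t>0$.
\end{remark}

The idea of the proof is as follows. The linearized equation has the form
\[
(\partial_t+v\cdot\nabla_x+\nu)f=\nu Kf,
\]
where $K$ has norm one and acts only on the ten-dimensional macroscopic part $\Pi f$. Duhamel's formula gives the renewal inequality
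\[
\|\Pi f(t)\|_{L^2}\le e^{-\nu t}\|f_0\|_{L^2}+\int_0^t\nu e^{-\nu s}\phi(s)\,\|\Pi f(t-s)\|_{L^2}\,ds,
\]
where $\phi(s)$ bounds the fraction of a macroscopic perturbation that is still macroscopic after one collision and a free flight of duration $s$. The trivial bound $\phi=1$ gives a kernel of mass exactly one, so any improvement gives exponential decay. Long flights supply the improvement: they damp the moments of every nonzero Fourier mode, by the Riemann--Lebesgue lemma. On the zero mode, $K$ itself contracts the part that is not conserved.

\subsection{Literature review}
For a single gas, global weak solutions of the BGK model are due to Perthame \cite{Perthame}, and uniqueness in weighted $L^\infty$ spaces to Perthame and Pulvirenti \cite{PP}. Near equilibrium, Bellouquid \cite{Bellouquid} used Ukai's spectral method \cite{Ukai}, and Yun \cite{Yun} used Guo's energy method \cite{Guo}. Achleitner, Arnold and Carlen \cite{AAC} built Lyapunov functionals from Fourier--Hermite expansions and deduced nonlinear stability in $H^s_xL^2_v$, $s>3/2$.

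For \eqref{BGK}, Klingenberg and Pirner \cite{KP} constructed mild solutions. Liu and Pirner \cite{LP} adapted the method of \cite{AAC} to the linearized system in one dimension. The closest work is \cite{BKPY}. Its proof combines a local existence theorem, a dissipation estimate, a system of macroscopic equations in seventeen moments treated by estimates from \cite{Guo}, and a continuation argument. General routes to linear decay include the modified norms of Mouhot and Neumann \cite{MN} and of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The recent comparison principle of Roschkowski and Gernandt \cite{RG} transfers decay between comparable collision operators, once it is known for one of them. Here linear decay is proved directly, in Lemma \ref{mixing} and Proposition \ref{linear}.

Several ideas below are borrowed. Passing from linear decay to a global solution by a contraction in a time-weighted norm is Ukai's scheme \cite{Ukai}. Volterra equations for macroscopic fields, with kernels that decay by phase mixing, are familiar from Landau damping \cite{MV}. Renewal equations were applied to the long-time behavior of kinetic models in \cite{AG,BCG}. Proposition \ref{K} is a diagonal form of the dissipation estimate \cite[Proposition 3.1]{BKPY}, which we derive afresh, and Lemma \ref{calculus} is standard Sobolev calculus. Our contribution is the observation that taking norms in the Volterra equation already suffices, with the required dependence on $\kappa$, and the resulting short proof of the full theorem.

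Sec.~2 linearizes the model and Sec.~3 proves linear decay. Sec.~4 estimates the nonlinear term. Theorem \ref{main} is proved in Sec.~5.

\section{Linearization of the model}
Let $\V\subset L^2_v$ be the ten-dimensional space of pairs $p=(p_1,p_2)$ of the form
\[
p_k=\Big(a_k+m_kb_k\cdot v+c_k\frac{m_k|v|^2-3}{2}\Big)\sqrt{\mu_k},\qquad a_k,c_k\in\R,\quad b_k\in\R^3,
\]
and let $\Pi$ be the orthogonal projection onto $\V$. Gaussian integration gives
\begin{equation}\label{norm}
\|p\|_{L^2_v}^2=\sum_{k=1,2}n_{k0}\big(a_k^2+m_k|b_k|^2+\tfrac32c_k^2\big).
\end{equation}
It also expresses the fields of $F_k$ through the coordinates of $p=\Pi f$:
\begin{equation}\label{fields}
n_k=n_{k0}(1+a_k),\qquad U_k=\frac{b_k}{1+a_k},\qquad T_k=1+\frac{c_k}{1+a_k}-\frac{m_k}{3}|U_k|^2.
\end{equation}
The collision invariants behind \eqref{cons} span the six-dimensional subspace
\[
\V_0=\{p\in\V:\ b_1=b_2,\ c_1=c_2\}.
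\]
For $f\in L^2$ we write $f\perp\V_0$ if $\int_{\T^3}f\,dx$ is orthogonal to $\V_0$. The hypothesis on \eqref{cons} in Theorem \ref{main} says exactly that $f_0\perp\V_0$.

In terms of $f$, the system \eqref{BGK} reads
\begin{equation}\label{eqQ}
\partial_tf+v\cdot\nabla_xf=Q(f):=G(\Pi f)-(\nu+\rho(f))f,
\end{equation}
where
\[
\rho(f)=n_{10}a_1+n_{20}a_2,\qquad G_k(p)=\sum_{l=1,2}n_l\,\frac{\M_{kl}-\mu_k}{\sqrt{\mu_k}}.
\]

\begin{lemma}\label{G}
There is a closed ball $B\subset\V$ about $0$ on which $G$ is a smooth map into $H^N_v$, with $G(0)=0$. The ball and the bounds on each derivative of $G$ are independent of $\delta,\omega,\gamma$. If $f\in L^2_v$ and $\Pi f\in B$, then $Q(f)$ is orthogonal to $\V_0$.
\end{lemma}
\begin{proof}
The set \eqref{range} is bounded. By \eqref{fields} we can therefore choose $B$ so that $n_k\ge n_{k0}/2$, $|U_{kl}|\le1$ and $|T_{kl}-1|\le1/2$ on $B$. Each derivative of $\M_{kl}/\sqrt{\mu_k}$ in $(p,v)$ is then bounded by a polynomial in $|v|$ times $\exp(-m_k|v-U_{kl}|^2/3+m_k|v|^2/4)$, hence by a fixed Gaussian. At $p=0$ we have $\M_{kl}=\mu_k$. This proves the assertions about $G$.

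The last assertion is the conservation property of \cite{KPP}. The terms of \eqref{BGK} with $l=k$ have zero mass, momentum and energy, and those with $l\ne k$ have zero mass. The total momentum and energy of the latter are $n_1n_2$ times
\[
m_1(U_{12}-U_1)+m_2(U_{21}-U_2)=0
\]
and
\[
\big[m_1(|U_{12}|^2-|U_1|^2)+m_2(|U_{21}|^2-|U_2|^2)\big]+3\big[T_{12}+T_{21}-T_1-T_2\big]=0,
\]
since the two brackets equal $-3\gamma_*|W|^2$ and $\gamma_*|W|^2$.
\end{proof}

Define $K=\nu^{-1}G'(0)\Pi$. Then \eqref{eqQ} becomes
\begin{equation}\label{eqK}
(\partial_t+v\cdot\nabla_x+\nu)f=\nu Kf+\Gamma(f),\qquad\Gamma(f)=G(\Pi f)-G'(0)\Pi f-\rho(f)f.
\end{equation}

\begin{proposition}\label{K}
The operator $K=\Pi K\Pi$ is self-adjoint on $L^2_v$. It is the identity on $\V_0$ and has norm at most $1-\kappa$ on $\V_0^\perp$.
\end{proposition}
\begin{proof}
By \eqref{fields}, $(n_k/n_{k0},U_k,T_k)=(1+a_k,b_k,1+c_k)$ to first order in $p$. The Maxwellian with these fields is $\mu_k+\sqrt{\mu_k}\,p_k$ to first order, and the terms in $|W|^2$ are of second order. Hence $K$ maps $\V$ into itself, fixes $a_1,a_2$, and acts on the other coordinates by
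\begin{align*}
b_1&\mapsto b_1+\tfrac{n_{20}}{\nu}(1-\delta)(b_2-b_1),&c_1&\mapsto c_1+\tfrac{n_{20}}{\nu}(1-\omega)(c_2-c_1),\\
b_2&\mapsto b_2+\tfrac{n_{10}}{\nu}\tfrac{m_1}{m_2}(1-\delta)(b_1-b_2),&c_2&\mapsto c_2+\tfrac{n_{10}}{\nu}(1-\omega)(c_1-c_2).
\end{align*}
So $K$ is the identity on $\V_0$. By \eqref{norm}, the orthogonal complement of $\V_0$ in $\V$ is the orthogonal sum of
\[
\{a=c=0,\ m_1n_{10}b_1+m_2n_{20}b_2=0\}\quad\text{and}\quad\{a=b=0,\ n_{10}c_1+n_{20}c_2=0\}.
\]
On the second space $K$ is multiplication by $\omega$. On the first it is multiplication by $1-\sigma(1-\delta)$, where $\sigma=(m_1n_{10}+m_2n_{20})/(m_2\nu)\in[1,m_1/m_2]$. The lower bound on $\delta$ in \eqref{range} is equivalent to $\frac{m_1}{m_2}(1-\delta)\le1+\delta$, so $|1-\sigma(1-\delta)|\le\delta$. Finally, $\max\{\delta,\omega\}=1-\kappa$.
\end{proof}

In particular, $\Gamma(f)=Q(f)-\nu(K-I)f$ is orthogonal to $\V_0$ whenever $\Pi f\in B$.

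\section{Dissipative property of the linearized equation}
Let $S(t)f(x,v)=f(x-tv,v)$. This is a unitary group on $L^2$.

\begin{lemma}\label{mixing}
There is $t_0>0$, independent of $\delta,\omega,\gamma$, such that every $f\in L^2$ with $f\perp\V_0$ satisfies
\[
\|\Pi S(t)Kf\|_{L^2}\le\phi(t)\|\Pi f\|_{L^2},\qquad
\phi(t)=\begin{cases}1,&0\le t<t_0,\\ 1-\kappa/2,&t\ge t_0.\end{cases}
\]
\end{lemma}
\begin{proof}
The bound with $\phi=1$ follows from $\|K\|\le1$ and $K=K\Pi$. For the improvement, expand in Fourier series in $x$. The coefficient of $\Pi S(t)Kf$ at frequency $\xi$ is
\[
\big(\Pi e^{-it\xi\cdot v}\Pi\big)K\hat f(\xi).
\]
In an orthonormal basis $(e_n)$ of $\V$, the operator $\Pi e^{-iz\cdot v}\Pi$ is the $10\times10$ matrix with entries $\int e^{-iz\cdot v}e_n\cdot e_{n'}\,dv$. These tend to zero as $|z|\to\infty$ by the Riemann--Lebesgue lemma. The nonzero frequencies of the torus are bounded away from zero. Hence there is $t_0$ such that $\|\Pi e^{-it\xi\cdot v}\Pi\|\le1/2$ for all $t\ge t_0$ and $\xi\ne0$.

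At $\xi=0$ we have $\hat f(0)\in\V_0^\perp$, and Proposition \ref{K} gives the factor $1-\kappa$. Both $1/2$ and $1-\kappa$ are at most $1-\kappa/2$, so Parseval's identity finishes the proof.
\end{proof}

We now fix the decay rate and the corresponding norms:
\begin{equation}\label{lambda}
\lambda=\tfrac14\kappa\nu e^{-\nu t_0}\le\tfrac14\nu,\qquad[f]_Z=\sup_te^{\lambda t}\|f(t)\|_Z.
\end{equation}
The supremum is over the time interval under consideration, $[0,\tau]$ or $[0,\infty)$. No constant will depend on this interval.

\begin{lemma}\label{transport}
Let $Z=L^2$ or $Z=X_j$. If $f$ and $h$ are continuous in $Z$ and $(\partial_t+v\cdot\nabla_x+\nu)f=h$, then
\[
[f]_Z\le C\big(\|f(0)\|_Z+[h]_Z\big).
\]
\end{lemma}
\begin{proof}
Derivatives in $(x,t)$ commute with the equation, so Duhamel's formula gives
\[
\partial^\alpha f(t)=e^{-\nu t}S(t)\partial^\alpha f(0)+\int_0^te^{-\nu s}S(s)\partial^\alpha h(t-s)\,ds.
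\]
For velocity derivatives we use $\nabla_vS(s)=S(s)(\nabla_v-s\nabla_x)$. Replacing a $v$-derivative by an $x$-derivative keeps a multi-index within the range defining $X_j$. Therefore
\[
\|f(t)\|_Z\le C(1+t)^Ne^{-\nu t}\|f(0)\|_Z+C\int_0^t(1+s)^Ne^{-\nu s}\|h(t-s)\|_Z\,ds.
\]
Multiply by $e^{\lambda t}$ and use $\lambda\le\nu/4$.
\end{proof}

\begin{proposition}\label{linear}
Let $Z=L^2$ or $Z=X_0$. Let $f_0\in Z$ and let $h$ be continuous in $Z$, with $f_0\perp\V_0$ and $h(t)\perp\V_0$ for all $t$. Then
\begin{equation}\label{lin}
(\partial_t+v\cdot\nabla_x+\nu)f=\nu Kf+h,\qquad f(0)=f_0,
\end{equation}
is solved by exactly one $f$ that is continuous in $Z$. It satisfies $f(t)\perp\V_0$ and
\[
[f]_Z\le C_1\big(\|f_0\|_Z+\kappa^{-1}[h]_Z\big).
\]
\end{proposition}
\begin{proof}
The group $S(t)$ is strongly continuous on $Z$ and $K$ is bounded on $Z$. So the Duhamel form of \eqref{lin} is a linear Volterra equation, uniquely solvable by iteration. For $\psi\in\V_0$,
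\[
\frac{d}{dt}\langle f,\psi\rangle_{L^2}=\nu\langle f,K\psi-\psi\rangle_{L^2}+\langle h,\psi\rangle_{L^2}=0,
\]
so $f(t)\perp\V_0$. It suffices to prove the estimate on a bounded interval $[0,\tau]$.

\smallskip\noindent({\bf Step 1:} the macroscopic part.) Put
\[
y(t)=e^{\lambda t}\|\Pi f(t)\|_{L^2},\qquad Y=\max_{[0,\tau]}y,\qquad w(s)=\nu e^{-(\nu-\lambda)s}\phi(s).
\]
Apply $\Pi$ to Duhamel's formula and use Lemma \ref{mixing}. This gives
\begin{equation}\label{renewal}
y(t)\le e^{-(\nu-\lambda)t}\|f_0\|_{L^2}+\int_0^tw(s)y(t-s)\,ds+\frac{[h]_{L^2}}{\nu-\lambda}.
\end{equation}
By the choice of $\lambda$, the kernel has mass
\[
\int_0^\infty w=\frac{\nu-\frac12\kappa\nu e^{-(\nu-\lambda)t_0}}{\nu-\lambda}\le\frac{\nu-2\lambda}{\nu-\lambda}.
\]
Since $\phi\ge1/2$, we also have $e^{-(\nu-\lambda)t}\le2\int_t^\infty w$. Inserting both bounds in \eqref{renewal} yields
\[
(\nu-\lambda)Y\le(\nu-2\lambda)\max\{2\|f_0\|_{L^2},Y\}+[h]_{L^2}.
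\]
Thus either $Y\le2\|f_0\|_{L^2}$ or $\lambda Y\le[h]_{L^2}$. In both cases
\begin{equation}\label{macro}
[\Pi f]_{L^2}\le2\|f_0\|_{L^2}+\lambda^{-1}[h]_{L^2}.
\end{equation}

\smallskip\noindent({\bf Step 2:} the whole solution.) If $Z=X_0$, then \eqref{macro} applies also to each $x$-derivative of $f$ of order at most $N$, because the differentiated data have zero spatial mean. All Sobolev norms in $v$ are equivalent on $\V$. Hence, for either choice of $Z$,
\[
[Kf]_Z\le C\big(\|f_0\|_Z+\lambda^{-1}[h]_Z\big).
\]
Now apply Lemma \ref{transport} with source $\nu Kf+h$, and note that $\lambda^{-1}=C\kappa^{-1}$.
\end{proof}

\section{Estimate of the nonlinear term}
We identify a $\V$-valued function with its ten coordinates. The corresponding $X_j$ norms are equivalent, and $\Pi$ and $\rho$ are bounded for each of these norms.

\begin{lemma}\label{calculus}
Let $0\le j\le N$, and let $\Psi$ be $G$ or one of its first partial derivatives on $B$. If $u(x,t)$ is scalar, and $p(x,t)\in B$ satisfies $\|p\|_{X_j}\le1$, then
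\[
\|uf\|_{X_j}\le C\|u\|_{X_j}\|f\|_{X_j},\qquad\|\Psi(p)-\Psi(0)\|_{X_j}\le C\|p\|_{X_j}.
\]
If $u,f,p$ are continuous in $X_j$, so are $uf$ and $\Psi(p)$.
\end{lemma}
\begin{proof}
Apply $\partial^\alpha_\beta$ and take the $L^2_v$ norm at a fixed $x$. By the product rule, the chain rule and Lemma \ref{G}, the result is bounded by a sum of terms
\[
C|\partial^{\alpha'}u|\,\|\partial^{\alpha-\alpha'}_\beta f\|_{L^2_v},\qquad\text{respectively}\qquad C|\partial^{\alpha^{(1)}}p|\cdots|\partial^{\alpha^{(q)}}p|,
\]
with $q\ge1$ and $\alpha^{(1)}+\dots+\alpha^{(q)}=\alpha$. (For $\alpha=0$ the second bound is $C|p|$, by the mean value theorem.) No factor has more than $j$ time derivatives, and the orders in each product add up to at most $N$. Since $2(N-1)>N$, at most one factor has order greater than $N-2$. Estimate a factor of highest order in $L^2_x$. Estimate the others in $L^\infty_x$ by the embedding $H^2(\T^3)\subset C(\T^3)$, which also holds for $L^2_v$-valued functions.

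This proves both inequalities. The same $L^2_x$--$L^\infty_x$ bounds justify the differentiation rules by mollification, and show that each term is continuous in $t$.
\end{proof}

\begin{lemma}\label{Gamma}
Let $Z=L^2_v$ or $Z=X_0$. There are $r_1,C_2>0$ such that, whenever $\|f\|_Z,\|g\|_Z\le r_1$, the projections $\Pi f,\Pi g$ take values in $B$ and
\[
\|\Gamma(f)-\Gamma(g)\|_Z\le C_2\big(\|f\|_Z+\|g\|_Z\big)\|f-g\|_Z.
\]
\end{lemma}
\begin{proof}
For small $r_1$ and $0\le\theta\le1$, the function $p_\theta=\Pi(\theta f+(1-\theta)g)$ takes values in $B$ and has $Z$-norm at most one. We have
\[
\Gamma(f)-\Gamma(g)=\int_0^1\big(G'(p_\theta)-G'(0)\big)\Pi(f-g)\,d\theta-\rho(f)(f-g)-\rho(f-g)g.
\]
Apply Lemma \ref{G} if $Z=L^2_v$, and Lemma \ref{calculus} with $j=0$ if $Z=X_0$.
\end{proof}

\section{Global existence}
We prove Theorem \ref{main}, decreasing $\epsilon_0$ finitely many times along the way. Put
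\[
\varepsilon=\sqrt{\E(0)}\le\kappa\sqrt{\epsilon_0},\qquad r=\kappa\min\{r_1,(4C_1C_2)^{-1}\}.
\]
By Lemma \ref{Gamma}, $\Gamma$ has Lipschitz constant at most $\kappa/(2C_1)$ on the ball of radius $r$, both in $X_0$ and in $L^2_v$. Also $\Gamma(0)=0$.

\subsection{Construction of the solution}
Consider the complete metric space of all $g\in C([0,\infty);X_0)$ with $[g]_{X_0}\le r$. Let $\Phi(g)$ solve \eqref{lin} with $h=\Gamma(g)$. Since $f_0\perp\V_0$ and $\Gamma(g)\perp\V_0$, Proposition \ref{linear} gives
\[
[\Phi(g)]_{X_0}\le C_1\varepsilon+\tfrac12[g]_{X_0},\qquad[\Phi(g)-\Phi(\bar g)]_{X_0}\le\tfrac12[g-\bar g]_{X_0}.
\]
For small $\epsilon_0$ we have $2C_1\varepsilon\le r$, so $\Phi$ is a contraction of this space into itself. Its fixed point $f$ is a global solution of \eqref{eqK}, and
\begin{equation}\label{base}
[f]_{X_0}\le2C_1\varepsilon.
\end{equation}
Moreover $f(t)\perp\V_0$ for all $t$, which is the conservation of \eqref{cons}.

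\subsection{Decay of the energy}
It remains to include time derivatives in \eqref{base}. We show by induction on $j\le N$ that
\begin{equation}\label{induction}
f\text{ is continuous in }X_j\quad\text{and}\quad[f]_{X_j}\le C\varepsilon.
\end{equation}
Assume this for $j-1$. By Lemma \ref{calculus}, $Q(f)$ is continuous in $X_{j-1}$ and $[Q(f)]_{X_{j-1}}\le C\varepsilon$. With $\langle v\rangle=(1+|v|^2)^{1/2}$, equation \eqref{eqQ} gives
\[
\partial_t\big(\langle v\rangle^{-1}f\big)=-\frac{v}{\langle v\rangle}\cdot\nabla_xf+\langle v\rangle^{-1}Q(f).
\]
This trades one time derivative for at most one space derivative, with coefficients that are bounded together with all their derivatives. So $\langle v\rangle^{-1}f$ is continuous in $X_j$ and $[\langle v\rangle^{-1}f]_{X_j}\le C\varepsilon$. The Gaussians in $\V$ absorb the weight. Hence $\Pi f$ and $\rho(f)$ are continuous in $X_j$, as is $G(\Pi f)$ by Lemma \ref{calculus}, and
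\begin{equation}\label{coeff}
[\Pi f]_{X_j}+[\rho(f)]_{X_j}+[G(\Pi f)]_{X_j}\le C\varepsilon.
\end{equation}

To remove the weight from $f$, let $\chi\in C_c^\infty(\R^3_v)$. Then $\chi f$ is continuous in $X_j$, and
\[
(\partial_t+v\cdot\nabla_x+\nu)(\chi f)=\chi G(\Pi f)-\rho(f)\chi f.
\]
Apply Lemma \ref{transport} on $[0,\tau]$. By Lemma \ref{calculus} and \eqref{coeff}, the last term contributes at most $C\varepsilon[\chi f]_{X_j}$. This quantity is finite and can be absorbed for small $\epsilon_0$. We obtain
\begin{equation}\label{cutoff}
[\chi f]_{X_j}\le C\big(\|\chi f(0)\|_{X_j}+[\chi G(\Pi f)]_{X_j}\big),
\end{equation}
with $C$ independent of $\chi$ and $\tau$. The time derivatives of $f$ at $t=0$ are those given by the equation, so $\|f(0)\|_{X_j}\le\varepsilon$.

Let $\chi_R(v)=\chi_1(v/R)$, where $\chi_1\in C_c^\infty$ equals one near the origin. For $\chi=\chi_R-\chi_{R'}$, the right side of \eqref{cutoff} tends to zero as $R,R'\to\infty$, because $G(\Pi f)$ is continuous in $X_j$ on the compact interval $[0,\tau]$. Thus $\chi_Rf\to f$ in the norm $X_j$, uniformly on $[0,\tau]$, and $f$ is continuous in $X_j$. Taking $\chi=\chi_R$ in \eqref{cutoff}, and letting $R\to\infty$ and then $\tau\to\infty$, proves \eqref{induction}.

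For $j=N$, \eqref{induction} says that
\[
\E(t)\le Ce^{-2\lambda t}\E(0)=Ce^{-\eta\kappa t}\E(0),\qquad\eta=\tfrac12\nu e^{-\nu t_0}.
\]

\subsection{Regularity and non-negativity}
Since $N\ge3$, \eqref{induction} and Sobolev embedding show that $f$ is $C^1$ in $(x,t)$ with values in $L^2_v$. Hence $n=n_1+n_2$ and $A_k=\sum_ln_l\M_{kl}>0$ are $C^1$ functions. Integrating $(\partial_t+v\cdot\nabla_x+n)F_k=A_k$ along characteristics gives, for almost every $v$,
\[
F_k(x+tv,v,t)=e^{-\Lambda(t)}F_{k0}(x,v)+\int_0^te^{\Lambda(s)-\Lambda(t)}A_k(x+sv,v,s)\,ds,
\]
where $\Lambda(t)=\int_0^tn(x+sv,s)\,ds$. Thus $F_k\ge0$. For almost every $v$ we have $F_{k0}(\cdot,v)\in H^3(\T^3)\subset C^1(\T^3)$, so the same formula shows that the solution is classical.

\subsection{Stability and uniqueness}
Let $f,\bar f$ be solutions on $[0,\tau]$ with $f_0-\bar f_0\perp\V_0$, and suppose that their $L^2_v$ norms are at most $r$ at every $(x,t)$. Their difference solves \eqref{lin} with $h=\Gamma(f)-\Gamma(\bar f)$. Use the Lipschitz bound for $\Gamma$ in $L^2_v$ at each $x$, and then Proposition \ref{linear} with $Z=L^2$:
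\[
[f-\bar f]_{L^2}\le C_1\|f_0-\bar f_0\|_{L^2}+\tfrac12[f-\bar f]_{L^2}.
\]
Consequently
\begin{equation}\label{stability}
\|f(t)-\bar f(t)\|_{L^2}\le2C_1e^{-\lambda t}\|f_0-\bar f_0\|_{L^2},\qquad0\le t\le\tau.
\end{equation}
By \eqref{base}, for small $\epsilon_0$ the solutions constructed above satisfy $\sup_{x,t}\|f\|_{L^2_v}\le r/2$. For them \eqref{stability} holds at all times, which is the stability estimate.

Finally, let $\bar f$ be any solution with datum $f_0$, not assumed small. The function $\sup_x\|\bar f(t)\|_{L^2_v}$ is continuous in $t$ and is at most $r/2$ initially. If it reached $r$ for the first time at $t=\tau$, then \eqref{stability} would give $\bar f(\tau)=f(\tau)$, a contradiction. So it stays below $r$, and \eqref{stability} gives $\bar f=f$. Theorem \ref{main} is proved.\qed

\end{document}
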